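\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[The 2D compressible Navier--Stokes--Maxwell system]{Global Strong and Smooth Solutions to the 2D Compressible Navier--Stokes--Maxwell System with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the compressible Navier--Stokes--Maxwell system for one or several charged fluids has a unique global strong solution on the two-dimensional torus. The data may be arbitrarily large and may contain vacuum. The shear viscosities are constant, and the bulk viscosities are powers of the densities with exponents greater than one. Smooth data without vacuum give global smooth solutions.

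In contrast with the electrostatic case, the field gains no derivative from its source. We show instead that its energy in a small disc is bounded by a power of the radius, and this is enough to bound the densities. We then split the Lorentz force into dyadic pieces and estimate the response to each piece through a material derivative modified by that piece. A logarithmic modulus of continuity of the densities makes the responses summable.
\end{abstract}

\maketitle

\section{Introduction}

A viscous plasma made of $N\ge1$ charged fluids is described by the compressible Navier--Stokes--Maxwell (NSM) system
\begin{equation}\label{nsm}
\begin{cases}
\partial_t\rho_s+\dv(\rho_su_s)=0,\\
\rho_s(\partial_tu_s+u_s\cdot\nabla u_s)+\nabla P_s
=\mu_s\Delta u_s+\nabla\big((\mu_s+\lambda_s)\dv u_s\big)+\kappa_s\rho_s(E+u_s\times B),\\
\partial_tE-\curl B=-\sum_s\kappa_s\rho_su_s,\qquad \partial_tB+\curl E=0,
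\end{cases}
\end{equation}
where $s=1,\dots,N$, together with the constraints
\begin{equation}\label{gauss}
\dv E=\sum_s\kappa_s\rho_s-b(x),\qquad \dv B=0 .
\end{equation}
Here $\rho_s\ge0$, $u_s$ and $\kappa_s\in\R$ are the density, the velocity and the charge-to-mass ratio of the species $s$. The pair $(E,B)$ is the electromagnetic field, and $b$ is a fixed doping profile. The case $N=1$ is the one-fluid model, and $N=2$ is the ion--electron model. We assume that
\begin{equation}\label{laws}
P_s=\rho_s^{\gamma_s},\qquad \lambda_s=\rho_s^{\beta_s},\qquad
0<\mu_s=\text{constant},\qquad \gamma_s>1,\qquad \beta_s>1 .
\end{equation}
Positive constant factors in $P_s$ and $\lambda_s$ would not affect the proofs.

We consider \eqref{nsm} for $x\in\T=\R^2/\mathbb Z^2$. The vectors $u_s,E,B$ have three components and $\nabla=(\partial_1,\partial_2,0)$, so both polarizations of the field are present. The initial conditions are
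\begin{equation}\label{data}
\rho_s|_{t=0}=\rho_{s0},\qquad \rho_su_s|_{t=0}=\rho_{s0}u_{s0},\qquad (E,B)|_{t=0}=(E_0,B_0).
\end{equation}
The equations \eqref{nsm} preserve \eqref{gauss}, and our estimates never use these constraints.

For a neutral fluid, global smooth solutions near equilibrium go back to Matsumura and Nishida \cite{MN}, and small discontinuous solutions to Hoff \cite{H95}. Large weak solutions were constructed by Lions \cite{L} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Vaigant and Kazhikhov \cite{VK} discovered that large two-dimensional flows stay regular when $\mu$ is constant and $\lambda=\rho^\beta$ with $\beta>3$. Jiu, Wang and Xin \cite{JWX} allowed vacuum. Huang and Li \cite{HL} reached $\beta>4/3$ on the torus, and Fan, Li and Li \cite{FLL} did the same in bounded domains with slip. Very recently, Fan, Jiang, Li and L\"u \cite{FJLL1,FJLL2} covered every $\beta>1$. The endpoint $\beta=1$ was obtained on the torus by Fan, Huang and Lei \cite{FHL} and in the plane by Li, Liang and Ye \cite{LLY}.

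This large-data theory has been extended to two reduced models of a plasma. In the electrostatic approximation, Maxwell's equations are replaced by a Poisson equation. Du and Zhao \cite{DZ} solved that problem in bounded domains for $\beta>4/3$, and Wang and Zhang \cite{WZ} treated a class of viscosities containing all $\beta>1$. For resistive magnetohydrodynamics, we refer to Mei \cite{Mei} and to Li, Lu and Shang \cite{LLS}. The field equation is elliptic in the first model and parabolic in the second, so in both it is regularizing.

Less is known when the full Maxwell equations are kept. For incompressible fluids in two dimensions, global regularity was proved by Masmoudi \cite{Mas} for the model with Ohm's law, and by Giga, Ibrahim, Shen and Yoneda \cite{GISY} for a two-fluid model. In these works the current involves no transported density. For compressible fluids, global smooth solutions are known near equilibrium, see Duan \cite{Duan}. They are also known for large spherically symmetric data \cite{HHPZ}, a setting without electromagnetic waves. We know of no global regularity theorem for \eqref{nsm} with general large data in two dimensions, for any value of $\beta_s$. We prove one here for all $\beta_s>1$.

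Our starting point is the modified material derivative of Du and Zhao \cite{DZ}. For one species, with the index omitted, put
\[
f=\kappa(E+u\times B),\qquad \widetilde u=\partial_tu+u\cdot\nabla u-f,\qquad
F=(2\mu+\lambda)\dv u-P,\qquad \omega=\curl u .
\]
The momentum equation then reads
\begin{equation}\label{mom}
\rho\widetilde u=\nabla F-\mu\curl\omega .
\end{equation}
Hoff's second energy estimate, written for $\widetilde u$, requires $\nabla f\in L^2$ but no time derivative of $f$. For a Poisson force this requirement follows from $\rho\in L^2$. For the Lorentz force it is unavailable until the very end of the proof, and three difficulties result.

First, the energy controls $(E,B)$ only in $L^2$, which just fails to make the contribution of $\rho f$ to $F$ bounded. The current has no controlled derivative, and wave propagation is unbounded on $L^p$ for $p\ne2$ \cite{Lit}. We use instead that the field in a small disc is determined mainly by the source in a thin annulus. This gives the Morrey estimate
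\[
\|(E,B)(t)\|_{L^2(B_r(x))}\le Cr^{1/12},
\]
with a constant that does not involve the maximum of the densities.

Second, the proof for $\beta>1$ in \cite{FJLL2} passes through an estimate for the gradient of the acceleration. In our problem that estimate would involve $\nabla(E,B)$. We avoid it by using the commutator representation of $F$ only below a length $\eps(t)$, which moves with the $H^1$ norm of the velocity.

Third, regularity of the density requires $F,\omega\in L^1(0,T;L^\infty)$. The usual proof of this bound needs $\nabla f$, which in turn needs $\nabla\rho$. We break the circle in two steps. The flow estimates of Crippa and De Lellis \cite{CDL} (see also \cite{BN}) give the densities a logarithmic modulus of continuity in $L^2$, and the field inherits it. We then write $f=\sum f_k$ dyadically, and accordingly $u=\sum v_k$, where $v_k$ solves a linear system with force $f_k$. Each $v_k$ has its own modified derivative $\dot v_k-f_k$, and contributes only $\sqrt k\,\|f_k\|_{L^2_{t,x}}\le Ck^{-3/2}$ to the required norm. Splitting the velocity into solutions of linear systems is a device of Hoff \cite{H02}.

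We now fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$, $\int$ for the integral over $\T$, and $\bar\varphi=\int\varphi$. Functions on $\T$ are identified with periodic functions on $\R^2$. We set
\[
W=(E,B),\qquad \nu=2\mu+\lambda(\rho),\qquad D_t\varphi=\dot\varphi=\partial_t\varphi+u\cdot\nabla\varphi,\qquad
\delta_h\varphi=\varphi(\cdot+h)-\varphi .
\]

\begin{defn}\label{def}
Let $q>2$. A global strong solution satisfies \eqref{nsm} almost everywhere and, for every $s$ and every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
0\le\rho_s\in C([0,T]\times\T)\cap L^\infty(0,T;W^{1,q}),\qquad W\in C([0,T];H^1),\\
u_s\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{2,q}),\qquad \rho_su_s\in C([0,T];L^2),\\
\sqrt t\,u_s\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\qquad \sqrt t\,\partial_tu_s\in L^2(0,T;H^1).
\end{cases}
\end{equation}
\end{defn}

Our first result allows vacuum and needs no compatibility condition on the velocities.

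\begin{thm}\label{thm1}
Assume \eqref{laws}. Let $q>2$, and let the data satisfy \eqref{gauss} and
\[
0\le\rho_{s0}\in W^{1,q},\qquad \int\rho_{s0}>0,\qquad u_{s0}\in H^1,\qquad E_0,B_0\in H^1 .
\]
Then \eqref{nsm}--\eqref{data} has a unique global strong solution. For every $T<\infty$,
\begin{equation}\label{bounds}
C^{-1}\min\rho_{s0}\le\rho_s\le C\qquad\text{on }[0,T]\times\T,
\end{equation}
where $C$ depends only on $T$, the coefficients, the masses $\int\rho_{s0}$, and the norms $\|\rho_{s0}\|_\infty$, $\|u_{s0}\|_{H^1}$ and $\|(E_0,B_0)\|_4$.
\end{thm}

The second result excludes singularities of smooth flows.

\begin{thm}\label{thm2}
If, in addition, the data are $C^\infty$ and $\min\rho_{s0}>0$ for all $s$, then the solution belongs to $C^\infty([0,\infty)\times\T)$.
\end{thm}

\begin{rmk}
We do not treat the endpoint $\beta_s=1$ or domains with boundary, and our bounds depend on $T$. The flat geometry enters through the explicit wave kernel in Lemma \ref{maxwell}.
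\end{rmk}

As in \cite{VK,HL,FLL,DZ}, the density is controlled through
\begin{equation}\label{theta}
\theta(\rho)=2\mu\log\rho+\beta^{-1}\rho^\beta,\qquad D_t\theta(\rho)+P=-F .
\end{equation}
If $R$ bounds $\rho$, we show that the integral of $F$ along any trajectory is at most $C_\alpha R^{1+\alpha}\sqrt{\log R}$, for every $\alpha>0$. Since $\theta$ grows like $\rho^\beta$, this bounds $R$.

Section \ref{s2} contains the tools, including the estimate for the Maxwell group. The densities are bounded in Section \ref{s3} and their gradients in Section \ref{s4}. The two theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

For positive densities, \eqref{nsm} is symmetric hyperbolic in $(\rho_s,W)$ and strongly parabolic in $(u_s)$. The classical local theory for such systems \cite{Kaw} gives the following statement.

\begin{lem}\label{local}
For smooth data with $\min\rho_{s0}>0$, the problem \eqref{nsm}, \eqref{data} has a unique smooth solution with positive densities on a maximal interval $[0,T^*)$. If $T^*<\infty$, then either $\inf_{[0,T^*)\times\T}\rho_s=0$ for some $s$, or some $H^m$ norm of the solution is unbounded on $[0,T^*)$.
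\end{lem}

We next list the standard inequalities that will be used. Below, $\mathcal M$ is the Hardy--Littlewood maximal operator, which is bounded on $L^p(\T)$ for $p>1$.

\begin{lem}\label{tools}
Let $\varphi,\psi,v$ be smooth and periodic. Then
\begin{align}
\|\varphi\|_p&\le C\sqrt p\,\|\varphi\|_2^{2/p}\|\varphi\|_{H^1}^{1-2/p},&&2\le p<\infty,\label{GN}\\
\|\nabla v\|_p&\le C_p(\|\dv v\|_p+\|\curl v\|_p),&&1<p<\infty,\label{dc}\\
\|[\varphi,\Delta^{-1}\partial_i\partial_j]\psi\|_p&\le C_p\|\nabla\varphi\|_2\|\psi\|_p,&&1<p<\infty,\label{CRW}\\
|\varphi(x)-\varphi(y)|&\le C|x-y|\big(\mathcal M\nabla\varphi(x)+\mathcal M\nabla\varphi(y)\big),&&x,y\in\R^2.\label{Haj}
\end{align}
If $q>2$, $M>0$ and $M\ge\|\dv v\|_\infty+\|\curl v\|_\infty$, then
\begin{equation}\label{BKM}
\|\nabla v\|_\infty\le C_qM\log\big(\e+\|\nabla^2v\|_q/M\big).
\end{equation}
If $q>2$, $1/q+1/q^*=1/2$ and $|a|+|a'|\le m$ for multi-indices $a,a'$, then
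\begin{equation}\label{KP}
\|\partial^a\varphi\,\partial^{a'}\psi\|_2\le C\big(\|\varphi\|_q\|\psi\|_{W^{m,q^*}}+\|\varphi\|_{H^m}\|\psi\|_\infty\big).
\end{equation}
Finally, if $\rho\ge0$, $\int\rho>0$ and $\gamma>1$, then
\begin{equation}\label{poin}
\|v\|_{H^1}\le C(\|\nabla v\|_2+\|\sqrt\rho\,v\|_2),
\end{equation}
where $C$ depends only on $\gamma$, $\int\rho$ and $\|\rho\|_\gamma$.
\end{lem}

Here \eqref{CRW} is the commutator theorem of \cite{CRW} combined with $H^1\subset BMO$. For \eqref{Haj} see \cite{Haj}. The bound \eqref{BKM} is the inequality of \cite{BKM} applied to $v/M$, and \eqref{KP} follows from the Gagliardo--Nirenberg inequalities. For \eqref{poin}, note that $|\bar v|\int\rho\le\int\rho|v|+\|\rho\|_\gamma\|v-\bar v\|_{\gamma/(\gamma-1)}$.

We also need two inequalities of Brezis--Gallouet type \cite{BG}.

\begin{lem}\label{heat}
For $0<\eps\le\ell\le1$ and $k\ge1$,
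\begin{align}
\|\e^{\eps^2\Delta}\varphi\|_\infty&\le C\ell^{-1}\|\varphi\|_2+C\big(1+\log(\ell/\eps)\big)^{1/2}\|\nabla\varphi\|_2,\label{BG1}\\
\|\varphi\|_\infty&\le C\sqrt k\,\|\varphi\|_{H^1}+C2^{-k}\|\nabla\varphi\|_4 .\label{BG2}
\end{align}
\end{lem}

\begin{proof}
For \eqref{BG1}, split the Fourier series at $|n|=1/\ell$ and apply the Cauchy--Schwarz inequality to both parts. For \eqref{BG2}, take $\ell=1$ and $\eps=4^{-k}$, and use $\|\varphi-\e^{\eps^2\Delta}\varphi\|_\infty\le C\eps^{1/2}\|\nabla\varphi\|_4$.
\end{proof}

Let $\mathcal A(E,B)=(\curl B,-\curl E)$. The group $\e^{t\mathcal A}$ is unitary on every $H^m$ and commutes with translations. The next lemma replaces the missing $L^p$ bound.

\begin{lem}\label{maxwell}
For $0\le t\le T$, $0<r\le1$ and $x_0\in\R^2$,
\[
\|\e^{t\mathcal A}g\|_{L^2(B_r(x_0))}\le C_T\,r^{1/12}\|g\|_4 .
\]
\end{lem}

\begin{proof}
By the $L^2$ bound we may assume $r\le1/8$. Let $\mathbb P$ be the Leray projector, acting on both vector components, and let $U(t)=\sin(t|D|)/|D|$ with $|D|=\sqrt{-\Delta}$. Since $\mathcal A^2=\Delta\mathbb P$,
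\[
\e^{t\mathcal A}=(I-\mathbb P)+\partial_tU(t)\,\mathbb P+\mathcal A\,U(t).
\]
The projector is bounded on $L^4$, so H\"older's inequality bounds the first term by $Cr^{1/2}\|g\|_4$. It remains to estimate $\nabla_{t,x}U(t)g$ for a periodic scalar function $g$. On $\R^2$, the operator $U(t)$ is convolution with $(2\pi)^{-1}(t^2-|z|^2)_+^{-1/2}$.

Put $d=r^{1/3}$, so that $r\le d/2$. Split $g=g_1+g_2+g_3$ according to the regions
\[
\big||y-x_0|-t\big|\le d,\qquad |y-x_0|<t-d,\qquad |y-x_0|>t+d .
\]
The part $g_3$ does not influence $B_r(x_0)$. The first region lies in $B_{T+1}(x_0)$ and has area at most $C_Td$. The energy identity for the wave equation on $\R^2$ therefore gives
\[
\|\nabla_{t,x}U(t)g_1\|_{L^2(\R^2)}=\|g_1\|_{L^2(\R^2)}\le C_Td^{1/4}\|g\|_4 .
\]
The part $g_2$ vanishes unless $t>d$. If $x\in B_r(x_0)$ and $y$ lies in the second region, then $t-|x-y|\ge d/2$. There the first derivatives of the kernel are at most
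\[
Ct(t^2-|x-y|^2)^{-3/2}\le Ct^{-1/2}d^{-3/2}\le Cd^{-2}.
\]
Hence $\|\nabla_{t,x}U(t)g_2\|_{L^2(B_r(x_0))}\le C_Trd^{-2}\|g\|_4$. Since $d^{1/4}=r^{1/12}$ and $rd^{-2}=r^{1/3}$, the lemma follows.
\end{proof}

\section{A Priori Estimates (I): Upper Bound for the Density}\label{s3}

Throughout Sections \ref{s3} and \ref{s4}, we work with a smooth solution on $[0,T]$ given by Lemma \ref{local}. An estimate written without the index $s$ holds for each species. For the species under consideration we set
\begin{gather*}
R=2+\sup_{[0,T]\times\T}\rho,\qquad A_1^2=1+\int\Big(\frac{F^2}\nu+\mu|\omega|^2\Big),\\
A_2=\|\sqrt\rho\,\widetilde u\|_2,\qquad A_3=\|F\|_{H^1}+\|\omega\|_{H^1}.
\end{gather*}
In this section, $C$ depends only on an upper bound for $T$, on the other quantities listed after \eqref{bounds}, and on fixed Lebesgue exponents. It never depends on $R$ or on a lower bound for the densities.

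We begin with the energy.

\begin{lem}\label{energy}
Let $\mathcal D=1+\|u\|_{H^1}^2+\int\nu(\dv u)^2$. Then
\[
\sup_{[0,T]}\big(\|\sqrt\rho\,u\|_2+\|\rho\|_\gamma+\|W\|_2\big)+\int_0^T\mathcal D\,dt\le C .
\]
\end{lem}

\begin{proof}
Multiply the momentum equations by $u_s$ and Maxwell's equations by $W$. The terms $\kappa_s\rho_su_s\cdot E$ cancel, and
\[
\frac d{dt}\int\Big(\frac{|W|^2}2+\sum_s\Big(\frac{\rho_s|u_s|^2}2+\frac{P_s}{\gamma_s-1}\Big)\Big)
+\sum_s\int\big(\nu_s(\dv u_s)^2+\mu_s|\omega_s|^2\big)=0 .
\]
Each mass is conserved, so \eqref{dc} and \eqref{poin} complete the proof.
\end{proof}

The next lemma is the moment estimate of \cite{VK}, arranged with a fixed exponent as in \cite{FJLL2}. It uses only the $L^2$ norm of the field.

\begin{lem}\label{moments}
For every $p<\infty$, we have $\sup_{[0,T]}\|\rho\|_p\le C_p$.
\end{lem}

\begin{proof}
Let $\xi=\Delta^{-1}\dv(\rho u)$. By \eqref{mom}, $F-\bar F=\Delta^{-1}\dv(\rho\dot u-\rho f)$. Thus \eqref{theta} becomes
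\begin{equation}\label{xi}
D_t(\theta+\xi)+P=Q-\bar F,\qquad
Q=[u_i,\Delta^{-1}\partial_i\partial_j](\rho u_j)+\Delta^{-1}\dv(\rho f).
\end{equation}
Fix an integer $k\ge2$ and put
\[
m=k\beta+1,\qquad l=m/\beta\in(2,m),\qquad M=\int\rho(\theta+\xi)_+^k .
\]
Since $1/m+k/l=1$, we have $\int\rho|\varphi|^k\le\|\rho\|_m\|\varphi\|_l^k$ for every $\varphi$. Sobolev's inequality and Lemma \ref{energy} give
\[
\|\xi\|_{2m}\le C\|\rho u\|_{2m/(m+1)}\le C\|\rho\|_m^{1/2}.
\]
As $\rho^\beta\le1+\beta\theta_+$, it follows that $\|\rho\|_m^m\le C(1+M+\|\rho\|_m^{1+k/2})$. Since $1+k/2<m$,
\begin{equation}\label{rhoM}
\|\rho\|_m^m\le C(1+M).
\end{equation}
By \eqref{CRW}, the embedding $W^{1,2l/(l+2)}\subset L^l$ and $l<m$,
\[
\|Q\|_l\le C\|\nabla u\|_2\|\rho u\|_l+C\|\rho(1+|u|)\|_l\|W\|_2\le C\mathcal D\|\rho\|_m .
\]
Also $|\bar F|\le\|\nu\|_1^{1/2}\mathcal D^{1/2}+C\le C\mathcal D(1+\|\rho\|_m^{\beta/2})$. We multiply \eqref{xi} by $k\rho(\theta+\xi)_+^{k-1}$, integrate, and drop the pressure term. This yields
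\[
M'\le CM^{1-1/k}\big(\|\rho\|_m^{1/k}\|Q\|_l+|\bar F|\big)\le C\mathcal D(1+M),
\]
where we used \eqref{rhoM}, $(1+1/k)/m\le1/k$ and $\beta/(2m)\le1/k$. Initially $\|\xi\|_\infty\le C\|\rho_0u_0\|_4$, so $M(0)\le C$. Gronwall's inequality bounds $M$, and $k$ was arbitrary.
\end{proof}

We can now improve on the energy bound for the field.

\begin{lem}\label{morrey}
For $t\in[0,T]$, $x\in\T$ and $0<r\le1$,
\begin{equation}\label{mor}
\|W(t)\|_{L^2(B_r(x))}\le Cr^{1/12}.
\end{equation}
Consequently, with $|x-y|$ denoting the distance on $\T$,
\begin{equation}\label{force}
\|f\|_2+\sup_x\int\frac{\rho|f|(y)}{|x-y|}\,dy\le C(1+\|u\|_{H^1}).
\end{equation}
\end{lem}

\begin{proof}
Let $j=\sum_s\kappa_s\rho_su_s$. Lemmas \ref{energy} and \ref{moments} give
\[
\int_0^T\|j\|_4\,dt\le C\sum_s\int_0^T\|\rho_s\|_8\|u_s\|_8\,dt\le C .
\]
Hence \eqref{mor} follows from Lemma \ref{maxwell} and Duhamel's formula
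\begin{equation}\label{duh}
W(t)=\e^{t\mathcal A}W(0)-\int_0^t\e^{(t-\tau)\mathcal A}(j(\tau),0)\,d\tau .
\end{equation}

Summing \eqref{mor} over dyadic annuli gives $\sup_y\int|W(x)|^2|x-y|^{-1/12}dx\le C$. By the Cauchy--Schwarz inequality,
\[
|u(x)-\bar u|^2\le C\Big(\int\frac{|\nabla u(y)|}{|x-y|}\,dy\Big)^2\le C\int\frac{|\nabla u(y)|^2}{|x-y|^{1/12}}\,dy .
\]
Multiplying by $|W(x)|^2$ and integrating, we get $\||u||W|\|_2\le C\|u\|_{H^1}$. This bounds $\|f\|_2$.

Finally, let $\varphi=\rho(1+|u|)$. By Lemma \ref{moments}, $\|\varphi\|_{48}\le C(1+\|u\|_{H^1})$. The annulus $|x-y|\sim r$ contributes to the integral in \eqref{force} at most
\[
Cr^{-1}\|\varphi\|_{L^2(B_r(x))}\|W\|_{L^2(B_r(x))}\le Cr^{-1/24}r^{1/12}\|\varphi\|_{48},
\]
which is summable over dyadic $r\le1$.
\end{proof}

The first Hoff estimate will be needed both for $u$ and for its pieces, so we state it for a linear system. Given $\sigma\in\{0,1\}$ and a smooth force $g$, consider
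\begin{equation}\label{lin}
\rho\widetilde v=\nabla G-\mu\curl w,\qquad
\widetilde v=\dot v-g,\qquad G=\nu\dv v-\sigma P,\qquad w=\curl v .
\end{equation}
Here $\rho$ and the velocity $u$ in $\dot v$ belong to the given solution. Thus \eqref{lin} is a linear, strongly parabolic system with smooth coefficients. It has a unique smooth solution for smooth initial data. The choice $(v,g,\sigma)=(u,f,1)$ gives \eqref{mom}. We put
\[
a_1^2=\sigma+\int\Big(\frac{G^2}\nu+\mu|w|^2\Big),\qquad a_2=\|\sqrt\rho\,\widetilde v\|_2 .
\]

\begin{lem}\label{first}
Every smooth solution of \eqref{lin} satisfies
\begin{gather}
\|\nabla G\|_p+\|\nabla w\|_p\le C_p\|\rho\widetilde v\|_p,\qquad1<p<\infty,\label{ell}\\
(a_1^2)'+a_2^2\le\|\sqrt\rho\,g\|_2^2+C\int(|G|+|w|)\,|\nabla u|\,(|\nabla v|+\sigma P).\label{h1}
\end{gather}
\end{lem}

\begin{proof}
Since $\dv w=0$, the bound \eqref{ell} follows from the Helmholtz decomposition and \eqref{dc}. Testing \eqref{lin} with $2\dot v$ gives
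\[
2\int\rho\widetilde v\cdot(\widetilde v+g)+2\int\big(G\dv\dot v+\mu\,w\cdot\curl\dot v\big)=0 .
\]
The first term is at least $a_2^2-\|\sqrt\rho\,g\|_2^2$. Commuting derivatives, we have
\[
\dv\dot v=D_t(G/\nu)+\sigma D_t(P/\nu)+O(|\nabla u||\nabla v|),\qquad
\curl\dot v=D_tw+O(|\nabla u||\nabla v|).
\]
By the continuity equation, $|D_t\nu^{-1}|\le C\nu^{-1}|\nabla u|$ and $|D_t(P/\nu)|\le CP|\nabla u|$. Now use
\[
2GD_t(G/\nu)=D_t(G^2/\nu)+G^2D_t\nu^{-1},\qquad \int D_t\varphi=\frac d{dt}\int\varphi-\int\varphi\dv u,
\]
together with $|G|/\nu\le C(|\nabla v|+\sigma P)$. This proves \eqref{h1}.
\end{proof}

Since $\dv u=(F+P)/\nu$, the preceding lemmas and \eqref{poin} imply
\begin{equation}\label{A}
\|u\|_{H^1}+|\bar F|\le CA_1,\qquad \int_0^TA_1^2\,dt\le C,\qquad A_3\le C(R^{1/2}A_2+A_1).
\end{equation}
Moreover $\|F\|_2\le CR^{\beta/2}A_1$. Hence \eqref{GN} and \eqref{dc} give, for $2\le p<\infty$,
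\begin{equation}\label{Fp}
\|(F,\omega)\|_p\le C_p(R^{\beta/2}A_1)^{2/p}A_3^{1-2/p},\qquad
\|\nabla u\|_p\le C_p\big(1+\|V\|_p\big),\quad V=\frac{|F|}\nu+|\omega| .
\end{equation}
The following logarithmic estimate is obtained by the method of \cite{HL,FLL}.

\begin{prop}\label{logest}
For every $\alpha\in(0,1)$,
\begin{equation}\label{ode}
(A_1^2)'+\tfrac12A_2^2\le C_\alpha R^{1+\alpha}A_1^4 ,
\end{equation}
and
\begin{equation}\label{logA}
\sup_{[0,T]}\log A_1+\int_0^T\big(|(\log A_1)'|+A_3\big)\,dt\le C_\alpha R^{1+\alpha}.
\end{equation}
\end{prop}

\begin{proof}
We use \eqref{h1} with $v=u$. By \eqref{force}, $\|\sqrt\rho f\|_2^2\le CRA_1^2$. Let $p>4$ and $p^*=2p/(p-2)$. Since $\|V\|_2\le CA_1$ and $V\le C(|F|+|\omega|)$, interpolation gives
\[
\|V\|_{p^*}\le CA_1^{1-\frac2{p-2}}\|(F,\omega)\|_p^{\frac2{p-2}} .
\]
By \eqref{Fp} and Lemma \ref{moments}, the integral in \eqref{h1} is therefore at most
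\[
C\|(F,\omega)\|_p\,A_1\big(1+\|V\|_{p^*}\big)
\le CA_1A_3+CA_1^{2-\frac2{p-2}}\|(F,\omega)\|_p^{\frac p{p-2}}
\le CR^{\frac\beta{p-2}}A_1^2A_3 .
\]
Choose $p$ with $2\beta/(p-2)\le\alpha$. Then \eqref{A} and Young's inequality give \eqref{ode}.

Divide \eqref{ode} by $A_1^2$ and use \eqref{A}. We find that $\sup\log A_1$, $\int_0^TA_2^2A_1^{-2}dt$ and $\int_0^T((\log A_1)')_+dt$ are at most $C_\alpha R^{1+\alpha}$. The negative part of $(\log A_1)'$ obeys the same bound, because $A_1\ge1$ and $A_1(0)\le C$. Finally,
\[
\int_0^TA_3\,dt\le C+CR^{1/2}\Big(\int_0^TA_1^2\,dt\Big)^{1/2}\Big(\int_0^T\frac{A_2^2}{A_1^2}\,dt\Big)^{1/2}\le C_\alpha R^{1+\alpha}.\qedhere
\]
\end{proof}

We turn to the pointwise representation of $F$. Its small-scale part is a material derivative, up to terms that can be integrated in time.

\begin{lem}\label{repr}
There is a function $\zeta$ with $|\zeta|\le C$ such that
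\begin{equation}\label{rep}
\|F-D_t\zeta\|_\infty\le C\big(A_1^2+\sqrt{\log R}\,A_3+|(\log A_1)'|\big)\qquad\text{on }[0,T].
\end{equation}
\end{lem}

\begin{proof}
Define
\[
\eps(t)=\frac{R^{-4-\beta}}{A_1(t)},\qquad K(t,z)=\frac z{2\pi|z|^2}\,\e^{-|z|^2/(4\eps^2)},\qquad \zeta=K_j*(\rho u_j).
\]
Convolutions are taken on $\R^2$, and $i,j$ run over $\{1,2\}$. The kernel $K$ equals minus the integral over $0<\tau<\eps^2$ of the gradient of the heat kernel. Since $\Delta F=\dv(\rho\widetilde u)$, we get
\[
F-\e^{\eps^2\Delta}F=-\int_0^{\eps^2}\e^{\tau\Delta}\Delta F\,d\tau=K_j*(\rho\dot u_j-\rho f_j).
\]
Writing $\rho\dot u=\partial_t(\rho u)+\dv(\rho u\otimes u)$, we arrive at
\begin{equation}\label{Frep}
F-D_t\zeta=\e^{\eps^2\Delta}F-(\partial_tK_j)*(\rho u_j)-J-K_j*(\rho f_j),
\end{equation}
where
\[
J(x)=\int_{\R^2}\partial_iK_j(x-y)\,\big(u_i(x)-u_i(y)\big)\,\rho u_j(y)\,dy .
\]
The Dirac part of $\nabla K$ cancels in $J$.

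We estimate the terms in turn. The kernel satisfies
\[
|K|+|z||\nabla K|\le\frac C{|z|}\e^{-|z|^2/(8\eps^2)},\qquad
|\partial_tK|\le|(\log A_1)'|\,\frac C{|z|}\e^{-|z|^2/(8\eps^2)} .
\]
Take $p=8+\log(1/\eps)$. Then $\eps^{-2/p}\le\e^2$, and \eqref{logA} with $\alpha=1/2$ gives $p\le CR^2$. Hence $\|u\|_p\le CRA_1$ by \eqref{GN}, with $C$ independent of $p$. For $a\in\{1,3/2\}$ we have $ap/(p-1)\le12/7<2$, so H\"older's inequality gives, uniformly in $p$,
\begin{equation}\label{avg}
\int_{\R^2}|z|^{-a}\e^{-|z|^2/(8\eps^2)}\rho|u|(x-z)\,dz\le CR\,\eps^{2-a-2/p}\|u\|_p\le CR^2\eps^{2-a}A_1 .
\end{equation}
The case $a=1$ yields $|\zeta|\le C$ and $|(\partial_tK_j)*(\rho u_j)|\le C|(\log A_1)'|$.

For $J$, we use $|u(x)-u(y)|\le C\|\nabla u\|_4|x-y|^{1/2}$, the case $a=3/2$ of \eqref{avg}, and \eqref{Fp}:
\[
|J|\le CR^2\eps^{1/2}A_1\|\nabla u\|_4
\le CR^{-\beta/2}A_1^{1/2}\big(1+R^{\beta/4}A_1^{1/2}A_3^{1/2}\big)\le C(A_1^2+A_3).
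\]
By \eqref{force}, $|K_j*(\rho f_j)|\le CA_1$.

It remains to bound $\e^{\eps^2\Delta}F$. Apply \eqref{BG1} with $\ell=\min\{1,R^{\beta/2}/A_1\}$, for which $1\le\ell/\eps\le R^{4+2\beta}$. The quantity $\ell^{-1}\|F\|_2$ is at most $A_3$ if $\ell=1$, and at most $CA_1^2$ otherwise. Therefore
\[
\|\e^{\eps^2\Delta}F\|_\infty\le C\big(A_1^2+\sqrt{\log R}\,A_3\big).
\]
Inserting these estimates in \eqref{Frep} proves the lemma.
\end{proof}

\begin{lem}\label{density}
Let $X(t,\cdot)$ be the flow of $(u_1,u_2)$. Then $R\le C$, and
\begin{equation}\label{jac}
C^{-1}\rho_0(y)\le\rho(t,X(t,y))\le C\rho_0(y),\qquad C^{-1}\le\det\nabla X\le C .
\end{equation}
Moreover,
\begin{equation}\label{low}
\sup_{[0,T]}\big(A_1+\|u\|_{H^1}\big)+\int_0^T\big(A_2^2+A_3^2+\|u\|_{W^{1,4}}^4\big)\,dt\le C .
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{theta} along a trajectory, and use \eqref{rep}, \eqref{A} and \eqref{logA}. We obtain
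\begin{equation}\label{traj}
\Big|\theta(\rho(t,X(t,y)))-\theta(\rho_0(y))+\int_0^tP(\tau,X(\tau,y))\,d\tau\Big|\le C_\alpha R^{1+\alpha}\sqrt{\log R}.
\end{equation}
Since $P\ge0$, this gives $R^\beta\le C_\alpha R^{1+\alpha}\sqrt{\log R}$. Choosing $\alpha<\beta-1$, we conclude that $R\le C$.

Now $P$ and $\rho^\beta$ are bounded, so \eqref{traj} bounds $|\log(\rho\circ X/\rho_0)|$. As $\det\nabla X=\rho_0/(\rho\circ X)$, this proves \eqref{jac}. Gronwall's inequality applied to \eqref{ode}, together with \eqref{A}, bounds $\sup A_1$ and $\int_0^T(A_2^2+A_3^2)\,dt$. Finally, $\|\nabla u\|_4^4\le C(1+A_3^2)$ by \eqref{Fp}.
\end{proof}

\section{A Priori Estimates (II): Lower and Higher Order Estimates}\label{s4}

From now on $C$ may also depend on $q$, $\|\rho_{s0}\|_{W^{1,q}}$ and $\|W(0)\|_{H^1}$. It remains independent of a lower bound for the densities. We first complete the analysis of \eqref{lin}. This is where the modified derivative of \cite{DZ} is essential: no time derivative of $g$ appears.

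\begin{lem}\label{second}
For a smooth solution of \eqref{lin}, set
\[
N_0^2=a_1^2(0)+\int_0^T\|g\|_2^2\,dt,\qquad N_1^2=N_0^2+\int_0^T\|\nabla g\|_2^2\,dt .
\]
Then, with constants independent of $v$ and $g$,
\begin{gather}
\sup_{[0,T]}a_1^2+\int_0^T\big(a_2^2+\|(G,w)\|_{H^1}^2\big)\,dt\le CN_0^2,\label{L1}\\
(a_2^2)'+c\|\widetilde v\|_{H^1}^2\le C\big(\|\nabla g\|_2^2+a_2^2+(1+\|\nabla u\|_4^4)a_1^2\big),\label{L2}\\
\int_0^T\|\rho\widetilde v\|_p\,dt\le C_pN_1,\qquad 2<p<\infty.\label{L3}
\end{gather}
\end{lem}

\begin{proof}
As $\rho\le C$, the bound \eqref{ell} gives $\|(G,w)\|_{H^1}\le C(a_1+a_2)$. By \eqref{GN} and \eqref{dc},
\begin{equation}\label{four}
\|(G,w)\|_4^2+\|\nabla v\|_4^2+\sigma\le Ca_1(a_1+a_2).
\end{equation}
Since $\|\nabla u\|_2\le C$, the inequality \eqref{h1} now reads $(a_1^2)'+a_2^2\le C\|g\|_2^2+Ca_1(a_1+a_2)$. Gronwall's inequality gives \eqref{L1}.

Next write \eqref{lin} as $\rho\widetilde v_i=\partial_jS_{ij}$, where $S_{ij}=G\delta_{ij}+\mu(\partial_jv_i-\partial_iv_j)$. Applying $\partial_t+\dv(u\,\cdot)$, we obtain
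\begin{equation}\label{diffeq}
\rho D_t\widetilde v_i=\partial_j\big(D_tS_{ij}+S_{ij}\dv u-S_{ik}\partial_ku_j\big).
\end{equation}
Because $\dot v=\widetilde v+g$ and $|D_t\nu|+|D_tP|\le C|\nabla u|$, the expression in parentheses equals
\[
\nu\dv\widetilde v\,\delta_{ij}+\mu(\partial_j\widetilde v_i-\partial_i\widetilde v_j)+O\big(|\nabla g|+|\nabla u|(|\nabla v|+\sigma)\big).
\]
Testing \eqref{diffeq} with $\widetilde v$ gives
\[
\tfrac12(a_2^2)'+\int\big(\nu(\dv\widetilde v)^2+\mu|\curl\widetilde v|^2\big)
\le C\|\nabla\widetilde v\|_2\big(\|\nabla g\|_2+\|\nabla u\|_4(\|\nabla v\|_4+\sigma)\big).
\]
Then \eqref{L2} follows from \eqref{dc}, \eqref{poin}, \eqref{four} and Young's inequality.

Multiply \eqref{L2} by $t$ and use \eqref{L1} and \eqref{low}. This gives $\int_0^Tt\|\widetilde v\|_{H^1}^2dt\le CN_1^2$. Interpolating between $L^2$ and $L^{2(p-1)}$, we have
\begin{equation}\label{interp}
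\|\rho\widetilde v\|_p\le C_p\,a_2^{\vartheta}\big(\sqrt t\,\|\widetilde v\|_{H^1}\big)^{1-\vartheta}\,t^{-(1-\vartheta)/2},\qquad\vartheta=1/p .
\end{equation}
Since $t^{-(1-\vartheta)/2}\in L^2(0,T)$, H\"older's inequality proves \eqref{L3}.
\end{proof}

We cannot yet apply \eqref{L3} to $u$ itself, since $\nabla f$ is not controlled. The next lemma supplies a much weaker form of regularity, which will be enough. The argument for the flow is that of \cite{CDL}.

\begin{lem}\label{logreg}
For $0<|h|\le1/2$,
\begin{equation}\label{modulus}
\sup_{[0,T]}\big(\|\delta_h\rho\|_2+\|\delta_hW\|_2\big)+\Big(\int_0^T\|\delta_hf\|_2^2\,dt\Big)^{1/2}\le\frac C{\log^2(1/|h|)} .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$, and let $Y(\tau,x)\in\R^2$ be the trajectory with $Y(t,x)=x$. Define the periodic functions
\begin{align*}
\Gamma(x)&=\int_0^t\big(1+\mathcal M\nabla u+|F|\big)(\tau,Y(\tau,x))\,d\tau,\\
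\Gamma_1(x)&=\mathcal M\nabla\rho_0(Y(0,x))+\int_0^t\mathcal M\nabla F(\tau,Y(\tau,x))\,d\tau .
\end{align*}
By \eqref{jac}, the Jacobian of $Y(\tau,\cdot)$ is bounded above and below. Minkowski's inequality and \eqref{low} therefore give $\|\Gamma\|_4+\|\Gamma_1\|_2\le C$. From \eqref{Haj} and Gronwall's inequality,
\begin{equation}\label{flow}
|Y(\tau,x)-Y(\tau,x')|\le|x-x'|\,\e^{C(\Gamma(x)+\Gamma(x'))},\qquad0\le\tau\le t .
\end{equation}
The continuity equation can be written as
\begin{equation}\label{rhoode}
D_t\rho=\phi(\rho,F),\qquad\phi(r,y)=-\frac{r(y+r^\gamma)}{2\mu+r^\beta}.
\end{equation}
For $0\le r\le R$ we have $|\partial_r\phi|\le C(1+|y|)$ and $|\partial_y\phi|\le C$. Subtract the equations \eqref{rhoode} along two trajectories. Apply \eqref{Haj} to $F$ and to $\rho_0$, and then use \eqref{flow} and Gronwall's inequality. We find a constant $C_1$ such that
\[
|\rho(t,x)-\rho(t,x')|\le C|x-x'|\big(\Gamma_1(x)+\Gamma_1(x')\big)\,\e^{C_1(\Gamma(x)+\Gamma(x'))}.
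\]

Let $x'=x+h$ and $L=\log(1/|h|)$. The set where $C_1(\Gamma(x)+\Gamma(x+h))>L/2$ has measure at most $CL^{-4}$, and on it we use $\rho\le C$. Outside this set, $|\delta_h\rho|\le C|h|^{1/2}(\Gamma_1(x)+\Gamma_1(x+h))$. Hence
\[
\|\delta_h\rho(t)\|_2^2\le CL^{-4}+C|h|\le CL^{-4}.
\]
This holds for every species. By \eqref{duh} and \eqref{low},
\[
\|\delta_hW(t)\|_2\le C|h|+C\sum_s\int_0^T\big(\|\delta_h\rho_s\|_2\|u_s\|_\infty+|h|\|\nabla u_s\|_2\big)\,d\tau\le CL^{-2}.
\]
Finally,
\[
\|\delta_hf\|_2\le C(1+\|u\|_\infty)\|\delta_hW\|_2+C|h|^{1/2}\|\nabla u\|_4\|B\|_2\le CL^{-2}(1+\|u\|_{W^{1,4}}),
\]
and the last factor is bounded in $L^2(0,T)$.
\end{proof}

The two lemmas combine to give the main estimate of this section.

\begin{prop}\label{key}
The function $A_4=1+\|F\|_\infty+\|\omega\|_\infty$ satisfies $\int_0^TA_4\,dt\le C$.
\end{prop}

\begin{proof}
Let $f_0=\bar f$. For $k\ge1$, let $f_k$ be the part of the Fourier series of $f$ with $2^{k-1}\le|n|<2^k$, and put $\eta_k=\|f_k\|_{L^2((0,T)\times\T)}$. On this set of frequencies, $|\e^{2\pi in\cdot h}-1|\ge c$ for at least one of the vectors $h=(2^{-k-1},0)$ and $h=(0,2^{-k-1})$. Plancherel's theorem and \eqref{modulus} give
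\begin{equation}\label{eta}
\eta_k\le Ck^{-2}.
\end{equation}

Let $v_0$ solve \eqref{lin} with $\sigma=1$, $g=f_0$ and initial value $u|_{t=0}$. For $k\ge1$, let $v_k$ solve \eqref{lin} with $\sigma=0$, $g=f_k$ and zero initial value. Denote the corresponding fluxes and vorticities by $G_k$ and $w_k$. By \eqref{BG2}, \eqref{ell} and Lemma \ref{second}, every solution of \eqref{lin} satisfies
\begin{equation}\label{Linf}
\int_0^T\|(G,w)\|_\infty\,dt\le C\sqrt k\,N_0+C2^{-k}N_1\qquad\text{for all }k\ge1 .
\end{equation}
For $v_0$ we have $N_0=N_1\le C$. For $v_k$ we have $N_0=\eta_k$ and $N_1\le C2^k\eta_k$. Hence
\[
\int_0^T\|(G_k,w_k)\|_\infty\,dt\le C\sqrt k\,\eta_k\le Ck^{-3/2},\qquad k\ge1 .
\]

The remainder $u-\sum_{k\le n}v_k$ solves \eqref{lin} with $\sigma=0$, zero initial value and force $f-\sum_{k\le n}f_k$. Since $f$ is smooth, this force tends to zero in $L^2(0,T;H^1)$. By \eqref{Linf} with $k=1$, it follows that $(F,\omega)=\sum_{k\ge0}(G_k,w_k)$ in $L^1(0,T;L^\infty)$. Summing the bounds proves the proposition.
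\end{proof}

We can now estimate $\nabla\rho$, $\nabla W$ and $\widetilde u$ together.

\begin{lem}\label{high}
We have
\begin{multline*}
\sup_{[0,T]}\big(\|\rho\|_{W^{1,q}}+\|W\|_{H^1}+t\|u\|_{H^2}^2\big)\\
+\int_0^T\big(\|u\|_{H^2}^2+\|\sqrt\rho\,u_t\|_2^2+\|u\|_{W^{2,q}}+t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2\big)\,dt\le C .
\end{multline*}
\end{lem}

\begin{proof}
Set
\[
Z=\e+\|W\|_{H^1}^2+\sum_s\big(\|\nabla\rho_s\|_q^2+t\|\sqrt{\rho_s}\,\widetilde u_s\|_2^2\big).
\]
We denote by $\Lambda$ various nonnegative functions with $\int_0^T\Lambda\,dt\le C$.

Since $\dv u=(F+P)/\nu$, we have $\|\dv u\|_\infty\le CA_4$. By \eqref{dc} and \eqref{ell},
\begin{equation}\label{d2u}
\|\nabla^2u\|_q\le C\big(A_4\|\nabla\rho\|_q+\|\rho\widetilde u\|_q\big).
\end{equation}
Apply \eqref{BKM} with $M=CA_4$, and then the inequality $\log(a+y)\le\log a+y/a$ with $a=\e+\sqrt Z$. This gives
\[
\|\nabla u\|_\infty\le CA_4\log\Big(\e+\sqrt Z+\frac{\|\rho\widetilde u\|_q}{A_4}\Big)\le CA_4\log Z+\frac{C\|\rho\widetilde u\|_q}{\sqrt Z}.
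\]
Differentiating \eqref{rhoode} and using \eqref{ell}, we get
\[
\frac d{dt}\|\nabla\rho\|_q\le C(A_4+\|\nabla u\|_\infty)\|\nabla\rho\|_q+C\|\rho\widetilde u\|_q .
\]
By Proposition \ref{key}, therefore,
\begin{equation}\label{z1}
\frac d{dt}\|\nabla\rho\|_q^2\le\Lambda Z\log Z+C\sqrt Z\,\|\rho\widetilde u\|_q .
\end{equation}
Maxwell's equations and \eqref{low} give
\begin{equation}\label{z2}
\frac d{dt}\|W\|_{H^1}^2\le C\|W\|_{H^1}\sum_s(1+\|u_s\|_\infty)(1+\|\nabla\rho_s\|_q)\le\Lambda Z .
\end{equation}
Next, $\|f\|_{H^1}\le C(1+\|u\|_{W^{1,4}})\|W\|_{H^1}$. Hence \eqref{L2} with $v=u$, together with \eqref{low}, yields
\begin{equation}\label{z3}
(tA_2^2)'+ct\|\widetilde u\|_{H^1}^2\le\Lambda Z .
\end{equation}
By \eqref{interp} with $\vartheta=1/q$ and Young's inequality, the last term of \eqref{z1} satisfies
\[
C\sqrt Z\,\|\rho\widetilde u\|_q
\le\frac c2\,t\|\widetilde u\|_{H^1}^2+C\big(A_2^{2\vartheta}\,t^{-(1-\vartheta)}Z\big)^{\frac1{1+\vartheta}}
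\le\frac c2\,t\|\widetilde u\|_{H^1}^2+C\big(A_2^2+t^{-(1-\vartheta)}\big)Z .
\]
Adding \eqref{z1}--\eqref{z3} over all species, we obtain
\[
Z'+c'\,t\sum_s\|\widetilde u_s\|_{H^1}^2\le\Lambda Z\log Z
\]
for some $c'>0$. Thus $Z\le C$ and $\int_0^Tt\|\widetilde u\|_{H^1}^2dt\le C$.

In particular, $f$ is now bounded in $L^2(0,T;H^1)$, and \eqref{L3} gives $\int_0^T\|\rho\widetilde u\|_q\,dt\le C$. By \eqref{ell} and Sobolev's inequality, $A_4\le C(1+\|\rho\widetilde u\|_q)$. Hence \eqref{d2u} implies
\[
\|u\|_{W^{2,q}}\le C(1+\|\rho\widetilde u\|_q)\le C(1+\|\widetilde u\|_{H^1}).
\]
In the same way, with $1/q+1/q^*=1/2$,
\[
\|u\|_{H^2}\le C\big(1+A_2+(1+\|F\|_{q^*})\|\nabla\rho\|_q\big)\le C(1+A_2).
\]
The bounds for $u_t=\widetilde u+f-u\cdot\nabla u$ follow from $\|u\cdot\nabla u\|_2\le C\|\nabla u\|_4$ and $\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^2}^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

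We first show that smooth solutions with positive densities do not break down.

\begin{prop}\label{global}
Under \eqref{laws}, the solution of Lemma \ref{local} has $T^*=\infty$.
\end{prop}

\begin{proof}
Suppose that $T^*<\infty$, and take $q=4$. The estimates of Sections \ref{s3} and \ref{s4} hold uniformly for $T<T^*$. The densities are thus bounded above and below, the norms $\|\nabla\rho_s\|_4$ and $\|B\|_4$ are bounded, and
\begin{equation}\label{lip}
\int_{T^*/2}^{T^*}\|u_s\|_{W^{1,\infty}}^2\,dt<\infty .
\end{equation}
Fix $m\ge3$. In this proof the constants may depend on $m$ and on $\min\rho_{s0}$.

With $\mathbb S=\mu\nabla u+(\mu+\lambda)(\dv u)I$, the momentum equation is
\[
u_t-\dv(\rho^{-1}\mathbb S)=-\mathbb S\nabla\rho^{-1}-u\cdot\nabla u-\rho^{-1}\nabla P+f .
\]
Let $\pi$ be a smooth function on $(0,\infty)$, so that $\|\pi(\rho)\|_{H^m}\le C(1+\|\rho\|_{H^m})$. The commutators $[\partial^a,\pi(\rho)]\nabla u$ and $[\partial^a,u\cdot\nabla]\rho$ with $|a|\le m$, and the derivatives of $\mathbb S\nabla\rho^{-1}$ up to order $m-1$, are all sums of products
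\[
\partial^{a'}\nabla\pi(\rho)\,\partial^{a''}\nabla u,\qquad|a'|+|a''|\le m-1,
\]
for suitable $\pi$. By \eqref{KP}, their $L^2$ norms are at most
\[
C\|u\|_{W^{m,4}}+C(1+\|\rho\|_{H^m})\|\nabla u\|_\infty
\le\epsilon\|\nabla u\|_{H^m}+C_\epsilon\|u\|_{H^m}+C(1+\|\rho\|_{H^m})\|\nabla u\|_\infty
\]
for any $\epsilon>0$. By \eqref{KP} and the usual Moser estimates, we also have
\begin{align*}
\|\rho\dv u\|_{H^m}&\le C\big(\|\nabla u\|_{H^m}+\|\rho\|_{H^m}\|\nabla u\|_\infty\big),\\
\|\rho u\|_{H^m}+\|u\cdot\nabla u\|_{H^{m-1}}+\|\rho^{-1}\nabla P\|_{H^{m-1}}+\|f\|_{H^{m-1}}
&\le C(1+\|u\|_\infty)\big(1+\|(\rho,u,W)\|_{H^m}\big).
\end{align*}

Apply $\partial^a$, $|a|\le m$, to the equations and take the scalar product with $\partial^a(\rho_s,u_s,W)$. In the momentum equation, when $a\ne0$, move one derivative from the right-hand side onto $\partial^au_s$. The principal viscous term controls $c\|\nabla u_s\|_{H^m}^2$, and absorbs the terms containing $\|\nabla u_s\|_{H^m}$ by Young's inequality. Hence $\mathcal X=1+\|W\|_{H^m}^2+\sum_s\|(\rho_s,u_s)\|_{H^m}^2$ satisfies
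\[
\mathcal X'\le C\Big(1+\sum_s\|u_s\|_{W^{1,\infty}}^2\Big)\mathcal X .
\]
By \eqref{lip}, every $H^m$ norm stays bounded on $[0,T^*)$. This contradicts Lemma \ref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\emph{Existence.} Mollify the data at scale $1/n$ and add $1/n$ to each density. The new data converge in the norms of the theorem. They need not satisfy \eqref{gauss}, which was not used in Lemma \ref{local} or in the estimates. Proposition \ref{global} provides global smooth solutions $(\rho^n_s,u^n_s,W^n)$, and Lemmas \ref{density} and \ref{high} hold uniformly in $n$.

By the equations, $\partial_t\rho^n_s$ and $\partial_tW^n$ are bounded in $L^\infty(0,T;L^2)$, and $\partial_t(\rho^n_su^n_s)$ is bounded in $L^2(0,T;L^2)$. The Aubin--Lions lemma and a diagonal argument give a subsequence such that, for all $0<\tau<T<\infty$,
\[
\rho^n_s\to\rho_s\ \text{in }C([0,T]\times\T),\qquad W^n\to W\ \text{in }C([0,T];L^2),\qquad
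u^n_s\to u_s\ \text{in }L^2(\tau,T;H^1),
\]
and $\rho^n_su^n_s\rightharpoonup\rho_su_s$ in $H^1(0,T;L^2)$. These convergences allow us to pass to the limit in \eqref{nsm} and \eqref{data}. The bounds in \eqref{class} follow by lower semicontinuity, and $W\in C([0,T];H^1)$ follows from \eqref{duh}. The estimate \eqref{bounds} follows from Lemma \ref{density}. Since $\partial_t(\dv E-\sum_s\kappa_s\rho_s)=0$ and $\partial_t\dv B=0$, the limit satisfies \eqref{gauss}.

\emph{Uniqueness.} Let $(\rho_s,u_s,W)$ and $(\rho'_s,u'_s,W')$ be two strong solutions with the same data. Denote the differences by $\delta\rho_s$, $\delta u_s$ and $\delta W$, and put
\[
\mathcal Y(t)=\sum_s\Big(\|\sqrt{\rho_s}\,\delta u_s(t)\|_2^2+\int_0^t\|\delta u_s\|_{H^1}^2\,d\tau\Big).
\]
We have $\mathcal Y(0+)=0$. Indeed, $\rho\,\delta u=\delta(\rho u)-\delta\rho\,u'$ tends to zero in $L^2$ as $t\to0$, while $\delta u$ stays bounded in $L^2$.

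The equation $\partial_t\delta\rho+\dv(\delta\rho\,u)=-\dv(\rho'\delta u)$ gives
\[
\frac d{dt}\|\delta\rho\|_2\le C\|\nabla u\|_\infty\|\delta\rho\|_2+C\|\delta u\|_{H^1}.
\]
Together with \eqref{duh}, this implies
\begin{equation}\label{diffs}
\|\delta\rho(t)\|_2^2\le Ct\,\mathcal Y(t),\qquad\|\delta W(t)\|_2^2\le C\mathcal Y(t).
\end{equation}
The difference of the momentum equations is
\begin{multline*}
\rho D_t\delta u-\nabla(\nu\dv\delta u)+\mu\curl\curl\delta u\\
=-\delta\rho\,\widetilde u'-\rho\,\delta u\cdot\nabla u'+\nabla(\delta\lambda\dv u'-\delta P)
+\kappa\rho\,(\delta E+\delta u\times B+u'\times\delta B),
\end{multline*}
where $\widetilde u'$ is the modified material derivative of the second solution. By \eqref{class}, $\sqrt t\,\widetilde u'\in L^2(0,T;H^1)$. Test this equation with $\delta u$. The term $\delta u\times B$ drops out, and $|\delta\lambda|+|\delta P|\le C|\delta\rho|$. Moreover,
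\[
\Big|\int\delta\rho\,\widetilde u'\cdot\delta u\Big|\le C\|\delta\rho\|_2\|\widetilde u'\|_{H^1}\|\delta u\|_{H^1}.
\]
Using \eqref{poin}, \eqref{diffs} and Young's inequality, we find
\[
\mathcal Y(t)\le C\int_0^t\sum_s\big(1+\|u_s'\|_{W^{1,\infty}}+\tau\|\nabla u_s'\|_\infty^2+\tau\|\widetilde u_s'\|_{H^1}^2\big)\,\mathcal Y\,d\tau .
\]
The coefficient is integrable by \eqref{class}, so $\mathcal Y=0$. By \eqref{diffs}, the two solutions coincide. \qed

\subsection{Proof of Theorem \ref{thm2}}

Proposition \ref{global} gives a global smooth solution, and it satisfies \eqref{gauss} because its data do. It belongs to the class \eqref{class}, so by uniqueness it is the solution of Theorem \ref{thm1}. \qed

\end{document}
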